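\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Surjective Galois representations in families]
{A short proof that most abelian varieties in a rational family have
surjective Galois representations on $l$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
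\subjclass[2020]{11G10, 11F80 (primary), 11N36 (secondary)}

\begin{document}

\begin{abstract}
Let $A$ be a family of principally polarized abelian varieties of dimension $g$,
with full monodromy, over a rational variety defined over a number field. We give
a short proof that, for almost all rational points $t$, the Galois image on
$A_t[l]$ contains $\Sp_{2g}(\bb{F}_l)$ for every prime $l$. For $g=1$ and $2$
this recovers a theorem of Wallace, with an error term that is smaller by a power
of the height. The proof does not use the large sieve, Deligne's theorem, or any
classification of subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Duke \cite{Duke} proved that, when elliptic curves over $\bb{Q}$ are ordered by
height, almost all of them have surjective Galois representations on $l$-torsion
for every prime $l$. Zywina \cite{Zyw1} extended this to number fields, and
Wallace \cite{Wal} treated rational families of abelian surfaces. Wallace's
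argument combines the large sieve, a uniform Chebotarev theorem resting on
Deligne's work, and a surjectivity theorem of Kawamura.

An error has since been reported in Kawamura's proof; see \cite[\S1.2]{LSTX}.
Landesman, Swaminathan, Tao and Xu \cite{LSTX} repaired the argument with results
of Lombardo that use the maximal subgroups of $\GSp_{2g}(\bb{F}_l)$. Their error
term saves an arbitrary power of the logarithm of the height. Zywina \cite{Zyw3}
proved a density one theorem for arbitrary monodromy, by means of an effective
open image theorem \cite{Zyw2} built on the theories of Nori and Larsen--Pink.
Both of these works also study adelic images, which we do not consider.

Our proof replaces three parts of this machinery by direct arguments. In
section~\ref{sec:sieve}, one application of Poisson summation takes the place of
the large sieve. The resulting estimate is as strong with very small primes as
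with large ones, so it serves both for Hilbert irreducibility and for finding a
Frobenius element that controls all large $l$. In section~\ref{sec:general} we
obtain the Chebotarev bound we need from curves alone, and we prove a criterion
for containing $\Sp_{2g}(\bb{F}_l)$ by linear algebra and counting.
Section~\ref{sec:app} puts these together with the Masser--W\"ustholz isogeny
estimate, on which the earlier proofs also depend.

Let $K$ be a number field of degree $d$, let $V$ be a variety over $K$ with a
birational map $\varphi:V\dashrightarrow\bb{P}^r_K$, where $r\geq1$, and let $A$
be a principally polarized abelian variety of dimension $g\geq1$ over $K(V)$.
Write $H$ for the absolute multiplicative height. Let $B_K(x)$ be the set of
$t\in V(K)$ at which $\varphi$ is defined and quasi-finite and
$H(\varphi(t))\leq x$. Extend $A$ over a dense open subset of $V$, and let
$\rho_{l,t}:G_K\to\GSp_{2g}(\bb{F}_l)$ be the representation on $A_t[l]$. Points
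outside this open set are always counted as exceptional. Finally, let $\Sigma$ be
the set of primes $l$ for which the absolute Galois group of $\overline{K}(V)$
acts on $A[l]$ through the whole of $\Sp_{2g}(\bb{F}_l)$.

\begin{thm}\label{thm:main}
Suppose that $\Sigma$ is infinite, and put
\[
 E_K(x)=\{t\in B_K(x):\rho_{l,t}(G_K)\not\supset\Sp_{2g}(\bb{F}_l)
 \text{ for some }l\in\Sigma\},\qquad \theta=\frac{r+1}{2r+1}>\frac12 .
\]
Then for every $\eps>0$ and all large $x$,
\[
 \frac{|E_K(x)|}{|B_K(x)|}\ll_{K,\varphi,A,\eps}x^{-d\theta+\eps}.
\]
\end{thm}

Let $\psi:V\dashrightarrow\Cal{A}_g$ be the map to the coarse moduli space
determined by $A$.

\begin{cor}\label{cor:main}
Suppose that $r=\binom{g+1}{2}$, that $\psi$ is dominant, and that $\Sigma$
contains the primes $l\leq\deg\psi$ (which is no condition if $\deg\psi=1$).
Suppose also that $K\cap\bb{Q}(\zeta_l)=\bb{Q}$ for all $l$. Then for all large $x$,
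\[
 \frac{|\{t\in B_K(x):\rho_{l,t}(G_K)\neq\GSp_{2g}(\bb{F}_l)
 \text{ for some prime }l\}|}{|B_K(x)|}\leq x^{-d/2}.
\]
\end{cor}

Wallace's main theorem is the case $g\leq2$, $\deg\psi=1$, with the larger bound
$O\bigl(x^{-1/2}(\log x)^{2(g^2+g+2)\gamma+1}\bigr)$ for a constant $\gamma>0$.
The conditions on $\psi$ and $K$ are omitted from his statement, but they are
used in \cite[\S4]{Wal}. Some such conditions are necessary, as one sees by
taking $A$ constant with complex multiplication, or $K=\bb{Q}(\sqrt5)$.

Allowing $\deg\psi>1$ matters, since by a theorem of Shimura \cite{Shi} degree
one cannot occur when $g$ is even. Theorem~\ref{thm:main} also applies, with
$\Sigma$ the set of all primes, to the Jacobians of the curves $Y^2=f(X)$ with
$f$ a monic sextic, whose monodromy group is $\Sp_4(\bb{Z})$ \cite{AC}.

\subsection{Acknowledgments}
Sieving for small $l$ and using Masser--W\"ustholz for large $l$ is the plan of
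\cite{Duke,Zyw1,Wal}. Controlling large $l$ by one Frobenius element with
unrelated eigenvalues is an idea of Lombardo \cite{BL}, used in
\cite{LSTX,Zyw2,Zyw3}; the closest result is the corollary on maximal monodromy
in \cite[\S1]{Zyw2}. Taking logarithms of unipotent elements comes from Nori
\cite{Nori}. Our sieve combines Tur\'an's moment method with Fourier analysis of
the kind found in \cite{HB,TT}; for a single cover, the determinant method gives
stronger bounds \cite{BCSSV}. Grothendieck's specialization theorem was brought
into this problem in \cite{LSTX}, and the pigeonhole argument that avoids
Siegel--Walfisz follows \cite{Zyw1}. The restriction to lines is Zariski's, and
the twisting in Lemma~\ref{lma:cheb} is the classical device for proving
Chebotarev's theorem over function fields.

\section{Sieve theory}\label{sec:sieve}

A condition on a projective point is invariant under scaling. This forces its
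Fourier coefficients modulo $\p$ to be $O(1/N(\p))$, which is all the
cancellation we need.

\begin{thm}\label{thm:sieve}
Let $k\geq1$ be an integer, $x\geq1$ and $\omega>0$. Let $\Cal{P}$ be a non-empty
set of prime ideals of $\Cal{O}_K$ whose norms are prime numbers at most $y$. For
each $\p\in\Cal{P}$ let $\Omega_\p\subset\bb{P}^r(\bb{F}_\p)$ have at least
$\omega N(\p)^r$ elements. Then the number $T$ of points $t\in\bb{P}^r(K)$ with
$H(t)\leq x$ and $(t\bmod\p)\notin\Omega_\p$ for all $\p\in\Cal{P}$ satisfies
\[
 T\ll_{K,r,k}\omega^{-2k}\left(\frac{x^{d(r+1)}}{|\Cal{P}|^k}+y^{2kr}\right).
\]
\end{thm}

\begin{proof}
On $(K\otimes\bb{R})^{r+1}$, let $\|u\|$ be the largest archimedean absolute
value of a coordinate, and normalize the measure so that $\Cal{O}_K^{r+1}$ has
covolume $1$. Put $\chi_v(u)=\exp(2\pi i\Tr\sum_ju_jv_j)$. By Minkowski's
theorem, a point of height at most $x$ has coordinates $u\in\Cal{O}_K^{r+1}$ with
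$\|u\|\leq c_Kx$ \cite[\S13.4]{Ser1}. Fix a Schwartz function $w\geq0$ such that
$w(u)\geq1$ for $\|u\|\leq c_K$, and such that $\hat w(v)=\int w\chi_v$ has
compact support.

The non-zero vectors lying over $\Omega_\p$ form a subset of $\bb{F}_\p^{r+1}$ of
density $\omega_\p\geq\omega/2$. Let $f_\p$ be $\omega_\p$ minus the indicator
function of this subset. Then $f_\p$ has mean zero, is bounded by $1$, and is
invariant under $\bb{F}_\p^\times$. If $u$ represents a point counted by $T$,
then $f_\p(u)=\omega_\p$ for every $\p$, even when $u\equiv0\bmod\p$. Hence
\begin{equation}\label{eq:moment}
 T\cdot\Bigl(\frac{\omega|\Cal{P}|}{2}\Bigr)^{2k}\leq
 \sum_{u\in\Cal{O}_K^{r+1}}w(u/x)\Bigl(\sum_{\p\in\Cal{P}}f_\p(u)\Bigr)^{2k}.
\end{equation}

Expand the power and consider one term $f=f_{\p_1}\cdots f_{\p_{2k}}$. It is
periodic modulo the product $\mf{q}$ of the distinct $\p_j$. If $\mf{d}$ is the
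different and $\hat f(v)$ is the mean of $f\overline{\chi}_v$, Poisson summation
gives
\begin{equation}\label{eq:poisson}
 \sum_uw(u/x)f(u)=x^{d(r+1)}\sum_{v\in((\mf{qd})^{-1})^{r+1}}\hat f(v)\,\hat w(xv).
\end{equation}

A non-trivial character of $\bb{F}_p^{r+1}$, averaged over scalings, equals $1$
on a hyperplane and $-1/(p-1)$ elsewhere. So a scale invariant function bounded
by $1$ has non-trivial Fourier coefficients of size at most $2/p$. By the Chinese
remainder theorem, $|\hat f(v)|\leq4^k/N(\mf{e})$, where $\mf{e}\mid\mf{q}$ is
the conductor of $\chi_v$.

The vectors $v$ of conductor $\mf{e}$ lie in the lattice
$((\mf{ed})^{-1})^{r+1}$, whose points are at mutual distance at least
$N(\mf{ed})^{-1/d}$. By packing, this lattice has
$O\bigl((N(\mf{e})/x^d)^{r+1}\bigr)$ non-zero points with $\|v\|\ll1/x$; it has
none if $N(\mf{e})/x^d$ is small. The terms with $v\neq0$ therefore contribute
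$\ll\sum_{\mf{e}\mid\mf{q}}N(\mf{e})^r\ll y^{2kr}$ to \eqref{eq:poisson}.

The term $v=0$ is $O(x^{d(r+1)})$, and it vanishes unless every $\p_j$ is
repeated, which happens for $O(|\Cal{P}|^k)$ tuples. Thus the right side of
\eqref{eq:moment} is $\ll|\Cal{P}|^kx^{d(r+1)}+|\Cal{P}|^{2k}y^{2kr}$.
\end{proof}

\section{General machinery}\label{sec:general}

From now on, implied constants may depend on $K$, $\varphi$ and $A$, but never on
$l$ or $t$. Put $S_l=\Sp_{2g}(\bb{F}_l)$ and $D=2g^2+g$, so that
$l\leq|S_l|<l^D$. By a \emph{class} we mean an orbit of $S_l$ acting on
$\GSp_{2g}(\bb{F}_l)$ by conjugation.

By Zariski's main theorem, $\varphi$ is an open immersion where it is
quasi-finite, so we may work in $\bb{P}^r$. Choose a non-constant square-free
polynomial $\Delta(t_1,\dots,t_r)$ such that $A$ extends to a principally
polarized abelian scheme over $U=\{\Delta\neq0\}\subset\bb{A}^r$. A linear change
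of variables, which alters heights by a bounded factor, lets us take $\Delta$
monic in $t_r$. Its discriminant $R(t_1,\dots,t_{r-1})$ is non-zero. We spread
$\Delta$, $U$ and $A$ out over $\Cal{O}_K$ with finitely many primes inverted.

Bases of $l$-torsion are taken to be symplectic with respect to a fixed
$\zeta_l\in\overline{K}\subset\bb{C}$. For each $\p$, fix a place of
$\overline{K}$ above $\p$ and a Frobenius element $\Fr_\p\in G_K$ at that place.
For $\p\nmid l$ and $s\in U(\bb{F}_\p)$, the action of Frobenius on $A_s[l]$ then
defines a class of multiplier $N(\p)$. If $t\in\bb{P}^r(K)$ reduces to $s$, then
$t\in U(K)$, the fibre $A_t$ has good reduction at $\p$, and
$\rho_{l,t}(\Fr_\p)$ belongs to this class.

\subsection{The Chebotarev density theorem}

We need only a crude lower bound, which can be proved one line at a time. We use
Grothendieck's specialization theorem \cite[XIII, \S2]{SGA1} in the following
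form. Let $O$ be a strictly henselian discrete valuation ring of residue
characteristic $p$, and remove from $\bb{P}^1_O$ a divisor that is \'etale over
$O$. Then each geometric fibre of the resulting scheme maps to it by an
isomorphism on maximal prime-to-$p$ quotients of fundamental groups.

\begin{lma}\label{lma:cheb}
There is a constant $c$ with the following property. Let $l\in\Sigma$, let $\p$
have prime norm $p\geq c|S_l|^2$, and let $C$ be a class of multiplier $p$. Then
at least $p^r/(4|S_l|)$ points of $U(\bb{F}_\p)$ have Frobenius class $C$.
\end{lma}

\begin{proof}
Write $U_b$ for the fibre of $U$ over $b=(t_1,\dots,t_{r-1})$. Over $\{R\neq0\}$,
the space $U(\bb{C})$ is a fibre bundle with connected fibres, and the
fundamental group of this bundle surjects onto $\pi_1(U(\bb{C}))$. Taking $t_r$
to be the sum of the absolute values of the coefficients of $\Delta(b,\cdot)$
gives a continuous section. This section is defined on all of $\bb{C}^{r-1}$, so
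it is null-homotopic in $U(\bb{C})$. Hence
$\pi_1(U_b(\bb{C}))\to\pi_1(U(\bb{C}))$ is onto whenever $R(b)\neq0$, and $A[l]$
has geometric monodromy $S_l$ on $U_b$.

If $c$ is large, at least half of the points $b\in\bb{F}_\p^{r-1}$ satisfy
$R(b)\neq0$. Lift such a point to $\Cal{O}_K^{r-1}$. The roots of
$\Delta(b,\cdot)$, together with $\infty$, form a divisor that is \'etale at
$\p$. Since $p\nmid|S_l|$, the specialization theorem shows that $A[l]$ also has
geometric monodromy $S_l$ on the curve $U_b$ over $\bb{F}_\p$.

Choose $\sigma\in C$, and make $\bb{F}_l^{2g}$ a Galois module over $\bb{F}_\p$
by letting Frobenius act as $\sigma$. As $\sigma$ has multiplier $p$, the
standard form is an equivariant pairing with values in $\mu_l$. The symplectic
isomorphisms from this module to $A[l]$ are parametrized by a finite \'etale
cover $Y\to U_b$ of degree $|S_l|$. Geometrically this cover is connected, Galois
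and tame. By Riemann--Hurwitz, the genus of $Y$ is $O(|S_l|)$, and so is its
number of points at infinity. Weil's bound gives
\[
 |Y(\bb{F}_\p)|=p+O(|S_l|\sqrt p)\geq p/2
\]
if $c$ is large. These points lie over at least $p/(2|S_l|)$ points of
$U_b(\bb{F}_\p)$, each with Frobenius class $C$. Now sum over $b$.
\end{proof}

\subsection{Subgroups of $\GSp_{2g}(\bb{F}_l)$}

The group $S_l$ is generated by transvections. These have order $l$, so they act
trivially on any set with fewer than $l$ elements. Therefore
\begin{equation}\label{eq:index}
 S_l\text{ has no proper subgroup of index less than }l.
\end{equation}
By Jordan's theorem \cite[Ch.~9]{Ser2} there is an integer $J=J(g)$ such that
every finite subgroup of $\GL_{2g}(\bb{C})$ has an abelian subgroup of index at
most $J$. The same holds for subgroups of $\GL_{2g}(\bb{F}_l)$ of order prime to
$l$, because they lift to characteristic zero \cite[\S15.5]{Ser3}. We take
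$J\geq4^g$. Call a subgroup of $\GSp_{2g}(\bb{F}_l)$ \emph{strongly irreducible}
if all its subgroups of index at most $J$ are absolutely irreducible.

The eigenvalues of an element of multiplier $a$ can be labelled
$\lambda_{\pm1},\dots,\lambda_{\pm g}$ with $\lambda_i\lambda_{-i}=a$. The
products $\lambda_i\lambda_j$, with $i=j$ allowed, thus take at most $2g^2+1$
values. Call the element \emph{generic} if they take this many. A generic element
has distinct eigenvalues.

\begin{lma}\label{lma:group}
Let $l$ be large in terms of $g$. If $\Gamma\subset\GSp_{2g}(\bb{F}_l)$ is
strongly irreducible and contains a generic element, then $\Gamma\supset S_l$.
\end{lma}

\begin{proof}
We first show that $\Gamma$ acts irreducibly on the simple Lie algebra
$\mf{g}=\mf{sp}_{2g}(\overline{\bb{F}}_l)$. Let $v_{\pm1},\dots,v_{\pm g}$ be a
symplectic eigenbasis for the generic element, let $\mf{t}$ be the diagonal
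subalgebra, and let $\epsilon_i=-\epsilon_{-i}$ be the weight of $v_i$. The roots
are the $\epsilon_j-\epsilon_i$ with $i\neq j$. Since $l$ is odd,
$[\mf{g}_\alpha,\mf{g}_\beta]=\mf{g}_{\alpha+\beta}$ whenever $\alpha$, $\beta$
and $\alpha+\beta$ are roots. The generic element acts on $\mf{g}$ with
eigenvalues $\lambda_i\lambda_j/a$, so its eigenspaces are exactly $\mf{t}$ and
the lines $\mf{g}_\alpha$. Every $\Gamma$-stable subspace of $\mf{g}$ is
therefore the sum of a subspace of $\mf{t}$ and some of the $\mf{g}_\alpha$.

Let $\mf{h}\neq0$ be such a subspace. Its normalizer
$\mf{n}=\{\xi\in\mf{g}:[\xi,\mf{h}]\subset\mf{h}\}$ is a $\Gamma$-stable
subalgebra containing $\mf{t}$. Each $\mf{n}$-stable subspace of
$\overline{\bb{F}}_l^{\,2g}$ is then spanned by some of the $v_i$. There are at
most $4^g$ such subspaces and $\Gamma$ permutes them, so by strong irreducibility
each is zero or the whole space. For fixed $i$, the bracket relation shows that
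$v_i$ and the $v_j$ with $\mf{g}_{\epsilon_j-\epsilon_i}\subset\mf{n}$ span an
$\mf{n}$-stable subspace. So $\mf{n}$ contains every root line. Hence $\mf{h}$ is
an ideal, and $\mf{h}=\mf{g}$.

Next we count elements of $\Gamma$. By Jordan's theorem and strong
irreducibility, $\Gamma$ contains an element $u$ of order $l$. For $l>2g$ the
finite series $\xi=\log u$ is a non-zero element of $\mf{g}$, and
$\exp(s\xi)=u^s$ for $s\in\bb{F}_l$. By the first part, some $\Gamma$-conjugates
$\xi_1,\dots,\xi_D$ of $\xi$ form a basis of $\mf{g}$. The map
\[
 (s_1,\dots,s_D)\longmapsto\exp(s_1\xi_1)\cdots\exp(s_D\xi_D)
\]
sends $\bb{F}_l^D$ into $\Gamma\cap S_l$. It is polynomial of degree $O_g(1)$,
and its differential at $0$ is injective. So some $D$ of its matrix entries have
a Jacobian determinant that is a non-zero polynomial of degree $O_g(1)$. For
large $l$, this determinant is non-zero at no fewer than $l^D/2$ points of
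$\bb{F}_l^D$. Each such point is isolated in its fibre under those $D$ entries,
and by B\'ezout's theorem a fibre has $O_g(1)$ isolated points. Thus
$|\Gamma\cap S_l|\gg_gl^D>|S_l|$. So $\Gamma\cap S_l$ has index $O_g(1)$ in
$S_l$, and \eqref{eq:index} completes the proof.
\end{proof}

\begin{lma}\label{lma:coset}
There is $l_0=l_0(g)>J$ such that, for $l>l_0$, Lemma~\ref{lma:group} holds,
$S_l$ contains a generic element, and the following is true: a subgroup
$\Gamma\subset\GSp_{2g}(\bb{F}_l)$ that meets every class of some multiplier $a$
contains $S_l$. When $a=1$, this last statement holds for all $l$.
\end{lma}

\begin{proof}
For $a=1$, use the fact that a finite group is not the union of the conjugates of
a proper subgroup. Now let $a$ be arbitrary, let $l$ be large, and put $m=J!$. We
construct two elements of multiplier $a$.

There are $(l-1)^g$ diagonal elements of multiplier $a$. Those whose $m$th power
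is not generic satisfy one of $O_g(1)$ non-trivial monomial equations of degree
$O_g(1)$ in $\lambda_1,\dots,\lambda_g$, so they number $O_g(l^{g-1})$. Hence
some diagonal $\sigma_1$ has $\sigma_1^m$ generic. Taking $a=1$ gives a generic
element of $S_l$.

Next give $\bb{F}_{l^{2g}}$ the symplectic form $\Tr(\beta u\bar v)$, where
$\bar v=v^{l^g}$ and $\bar\beta=-\beta\neq0$. Multiplication by any of the
$l^g+1$ elements $\eta$ with $\eta\bar\eta=a$ has multiplier $a$. If
$\eta^m\in\bb{F}_{l^g}$ then $\eta^{2m}=a^m$, and every other proper subfield has
at most $l^{2g/3}$ elements. So for some $\eta$ the power $\eta^m$ generates the
field. This gives $\sigma_2$ with $\sigma_2^m$ irreducible over $\bb{F}_l$.

After conjugating each of them, we have $\sigma_1,\sigma_2\in\Gamma$. A subgroup
of index at most $J$ contains $\sigma_2^m$, so it is irreducible. It also
contains $\sigma_1^m$, so its commutant preserves a line defined over $\bb{F}_l$,
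and by Schur's lemma consists of scalars. Thus $\Gamma$ is strongly irreducible,
and Lemma~\ref{lma:group} applies.
\end{proof}

\subsection{The general theorem}

For almost all $t$, every class in one coset of $S_l$ is represented by a
Frobenius element of small norm. The power of $x$ in the exceptional set does not
depend on how small a norm we ask for.

\begin{thm}\label{thm:general}
Fix integers $k,M\geq1$, let $x$ be large, and put $y=x^{d\theta/k}$. Let
$l\in\Sigma$ satisfy $2c|S_l|^2\leq y$. Then there are $a\in\bb{F}_l^\times$,
with $a=1$ if $l\mid M$, and a set $Z_{l,k}\subset\bb{P}^r(K)$ with
\[
 |Z_{l,k}|\ll_{k,M}(|S_l|^4\log x)^k\,x^{d(r+1-\theta)},
\]
such that the following holds for every $t\notin Z_{l,k}$ with $H(t)\leq x$. The
point $t$ lies in $U(K)$, and each class of multiplier $a$ contains
$\rho_{l,t}(\Fr_\p)$ for some prime $\p\nmid l$ of good reduction with
$N(\p)\leq y$.
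\end{thm}

\begin{proof}
By the prime ideal theorem for $K(\zeta_M)$, there are $\gg_My/\log y$ primes of
$K$ whose norm is a prime number in $(y/2,y]$ congruent to $1$ modulo $M$. Let
$a$ be the most frequent residue of these norms modulo $l$, and let $\Cal{P}$ be
the corresponding set of primes. Then $|\Cal{P}|\gg_My/(l\log y)$.

For each of the at most $|S_l|$ classes $C$ of multiplier $a$, apply
Theorem~\ref{thm:sieve} with $\Omega_\p$ the set of points of $U(\bb{F}_\p)$ with
Frobenius class $C$. Lemma~\ref{lma:cheb} allows $\omega=1/(4|S_l|)$. Let
$Z_{l,k}$ be the union of the sifted sets. The estimate follows, because
$l\leq|S_l|$ and $x^{d(r+1)}y^{-k}=y^{2kr}=x^{d(r+1-\theta)}$.
\end{proof}

\section{Application to abelian varieties}\label{sec:app}

Let $h$ be the stable Faltings height. Faltings \cite[\S3]{Fal} showed that, for
a suitable projective embedding of $\Cal{A}_g$, one has
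$h(B)\ll_g1+\log H([B])$ for every principally polarized $B$ of dimension $g$
over $\overline{\bb{Q}}$; see also \cite[Corollary~1.3]{Paz}. Since $\psi$ is a
morphism on $U$, it follows that
\begin{equation}\label{eq:height}
 h(A_t)\ll1+\log H(t)\qquad(t\in U(K)).
\end{equation}

\begin{thm}[Masser--W\"ustholz {\cite[Theorem II]{MW1}}; see also \cite{GR}]
\label{thm:MW}
Let $B$ and $B'$ be abelian varieties of dimension $n$ that are defined and
isogenous over a number field $L$. Then there is an isogeny $B'\to B$ over $L$ of
degree at most $c'\max\{1,h(B)\}^\kappa$, where $c'$ and $\kappa$ depend only on
$n$ and $[L:\bb{Q}]$.
\end{thm}

The next lemma is deduced from this by the usual argument of Zarhin and Faltings,
as in \cite{MW2}.

\begin{lma}\label{lma:irred}
Let $t\in U(K)$ have height at most $x$, where $x\geq2$, and suppose that
$\rho_{l_1,t}(G_K)\supset S_{l_1}$ for one prime $l_1>J$. Then $\rho_{l,t}(G_K)$
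is strongly irreducible for all $l>c''(\log x)^\kappa$, where $c''$ and $\kappa$
do not depend on $t$ or $x$.
\end{lma}

\begin{proof}
A subgroup of index at most $J$ has the form $\rho_{l,t}(G_L)$ with
$[L:K]\leq J$. By \eqref{eq:index}, $\rho_{l_1,t}(G_L)$ still contains $S_{l_1}$,
so its commutant is $\bb{F}_{l_1}$. As $\End_L(A_t)\otimes\bb{F}_{l_1}$ embeds in
this commutant, we have $\End_L(A_t)=\bb{Z}$.

Let $B=A_t\times A_t$, so that $h(B)=2h(A_t)$, and let $W\subset B[l]$ be
$G_L$-stable. By Theorem~\ref{thm:MW} and \eqref{eq:height}, there is an isogeny
$B/W\to B$ over $L$ of degree less than $l$, hence prime to $l$. The composite
$B\to B/W\to B$ is a $2\times2$ integer matrix whose kernel on $B[l]$ is $W$.
Therefore $W=W_0\otimes A_t[l]$ for a subspace $W_0\subset\bb{F}_l^2$.

Taking $W=W_1\times0$ shows that $A_t[l]$ is an irreducible $G_L$-module. Taking
$W$ to be the graph of an endomorphism of this module shows that the endomorphism
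is scalar. So the module is absolutely irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<1$. Fix $l_1\in\Sigma$ with $l_1>l_0$, and take $M=l_1!$. Put
\[
 y=x^{d\theta/k},\qquad z=(2y)^{(2g)!},
\]
where $k$ is fixed so large that $z^{4D+1}\ll x^{\eps/2}$. For large $x$,
Theorem~\ref{thm:general} provides the set $Z_{l_1,k}$, and also the sets
$Z_{l,1}$ for all $l\in\Sigma$ with $l\leq z$. Their union $Z$ satisfies
\[
 |Z|\ll_\eps\bigl((\log x)^k+z^{4D+1}\log x\bigr)x^{d(r+1-\theta)}
 \ll_\eps x^{d(r+1-\theta)+\eps}.
\]
By Schanuel's theorem \cite{Sch}, there are $\asymp x^{d(r+1)}$ points of height
at most $x$ in $\bb{P}^r(K)$. Those outside $Z$ lie in $U(K)$, so
$|B_K(x)|\gg x^{d(r+1)}$. It remains to show that every such $t\notin Z$
satisfies $\rho_{l,t}(G_K)\supset S_l$ for all $l\in\Sigma$.

For $l\leq z$, and in particular for $l=l_1$, this follows from
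Lemma~\ref{lma:coset}, since either $l>l_0$ or $l\mid M$.

Let $l>z$. As $z$ exceeds a fixed positive power of $x$, Lemma~\ref{lma:irred}
shows that $\rho_{l,t}(G_K)$ is strongly irreducible when $x$ is large. Since
$t\notin Z_{l_1,k}$ and $l_1\mid M$, there is a prime $\p\nmid l_1$ of good
reduction, with $N(\p)\leq y$, such that $\rho_{l_1,t}(\Fr_\p)$ is generic. Let
$\pi_1,\dots,\pi_{2g}$ be the roots of the Frobenius polynomial of $A_t$ at $\p$.
They are algebraic integers in a field of degree at most $(2g)!$, and by Weil's
theorem all their conjugates have absolute value $N(\p)^{1/2}$.

The products $\pi_i\pi_j$ take at least $2g^2+1$ values, because their reductions
at a prime above $l_1$ do. A non-zero difference of two of them has norm at most
$(2y)^{(2g)!}=z<l$ in absolute value, so it remains non-zero at a prime above
$l$. Also $\p\nmid l$. Hence $\rho_{l,t}(\Fr_\p)$ is generic, and
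Lemma~\ref{lma:group} gives $\rho_{l,t}(G_K)\supset S_l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check that every prime $l>\deg\psi$ lies in $\Sigma$. Choose a dense Zariski
open set $W\subset\Cal{A}_g(\bb{C})$ on which all automorphism groups are
$\{\pm1\}$, and over which $\psi:U(\bb{C})\to\Cal{A}_g(\bb{C})$ is a covering of
degree $\deg\psi$. The preimage of $W$ in the Siegel upper half space is the
complement of a proper analytic subset, so it is connected. It is a Galois
covering of $W$ with group $\Sp_{2g}(\bb{Z})/\{\pm1\}$, and its pullback by
$\psi$ parametrizes symplectic bases of $H_1(A_t,\bb{Z})$ up to sign. Thus the
monodromy group of $A$ has image of index at most $\deg\psi$ in
$\Sp_{2g}(\bb{Z})/\{\pm1\}$.

Let $\Gamma\subset S_l$ be the reduction of this monodromy group modulo $l$.
Since $\Sp_{2g}(\bb{Z})\to S_l$ is onto, \eqref{eq:index} gives $\pm\Gamma=S_l$.
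As in \cite[\S4]{Wal}, $S_l$ contains a square root of $-1$, and $\Gamma$
contains it up to sign. So $-1\in\Gamma$ and $\Gamma=S_l$.

Hence $\Sigma$ is the set of all primes. The multiplier of $\rho_{l,t}$ is the
cyclotomic character, which is surjective because
$K\cap\bb{Q}(\zeta_l)=\bb{Q}$. So $\rho_{l,t}$ is surjective as soon as its image
contains $S_l$. Now apply Theorem~\ref{thm:main} with $\eps<d(\theta-\frac12)$.
\end{proof}

\begin{rmk}
At the finitely many primes $l\leq\deg\psi$, one may assume only that the
absolute Galois group of $K(V)$ acts on $A[l]$ through all of
$\GSp_{2g}(\bb{F}_l)$, which is clearly necessary. The points that fail at these
primes then form a thin set. By the Cohen--Serre theorem \cite[\S13.1]{Ser1}
their proportion is $O(x^{-d/2}\log x)$, so Wallace's estimate holds in this
generality too.
\end{rmk}

\appendix
\section{List of notation}

\noindent
\begin{tabular}{ll}
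$d$, $G_K$ & $[K:\bb{Q}]$ and $\Gal(\overline{K}/K)$\\
$H$, $h$ & the absolute height on projective space and the stable Faltings height\\
$\theta$ & $(r+1)/(2r+1)$\\
$S_l$, $D$ & $\Sp_{2g}(\bb{F}_l)$ and $2g^2+g$\\
$\Sigma$ & the primes $l$ at which the geometric monodromy group is $S_l$\\
$U$ & the open set $\{\Delta\neq0\}\subset\bb{A}^r$ over which $A$ is spread out\\
$J$, $l_0$ & constants depending only on $g$
\end{tabular}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, Tresses, monodromie et le groupe symplectique,
\emph{Comment. Math. Helv.} 54 (1979), 318--327.

\bibitem{BL} M. Bisatt and D. Lombardo, Explicit open image theorems for abelian
varieties with trivial endomorphism ring, arXiv:1508.01293.

\bibitem{BCSSV} T. Buggenhout, R. Cluckers, P. Salberger, T. Santens and
F. Vermeulen, Serre's question on thin sets in projective space, arXiv:2506.13471.

\bibitem{Duke} W. Duke, Elliptic curves with no exceptional primes,
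\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 325 (1997), 813--818.

\bibitem{Fal} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern, \emph{Invent. Math.} 73 (1983), 349--366.

\bibitem{GR} \'E. Gaudron and G. R\'emond, Polarisations et isog\'enies,
\emph{Duke Math. J.} 163 (2014), 2057--2108.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HB} D. R. Heath-Brown, The square sieve and consecutive square-free
numbers, \emph{Math. Ann.} 266 (1984), 251--259.

\bibitem{LSTX} A. Landesman, A. Swaminathan, J. Tao and Y. Xu, Surjectivity of
Galois representations in rational families of abelian varieties (with an
appendix by D. Lombardo), \emph{Algebra Number Theory} 13 (2019), 995--1038.

\bibitem{MW1} D. W. Masser and G. W\"ustholz, Factorization estimates for abelian
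varieties, \emph{Publ. Math. IH\'ES} 81 (1995), 5--24.

\bibitem{MW2} D. W. Masser and G. W\"ustholz, Refinements of the Tate conjecture
for abelian varieties, in \emph{Abelian varieties (Egloffstein, 1993)},
de Gruyter, 1995, 211--223.

\bibitem{Nori} M. V. Nori, On subgroups of $\GL_n(\bb{F}_p)$,
\emph{Invent. Math.} 88 (1987), 257--275.

\bibitem{Paz} F. Pazuki, Theta height and Faltings height,
\emph{Bull. Soc. Math. France} 140 (2012), 19--49.

\bibitem{Sch} S. H. Schanuel, Heights in number fields,
\emph{Bull. Soc. Math. France} 107 (1979), 433--449.

\bibitem{Ser1} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem},
Vieweg, 1989.

\bibitem{Ser2} J.-P. Serre, \emph{Finite groups: an introduction},
International Press, 2016.

\bibitem{Ser3} J.-P. Serre, \emph{Linear representations of finite groups},
Springer, 1977.

\bibitem{Shi} G. Shimura, On the field of rationality for an abelian variety,
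\emph{Nagoya Math. J.} 45 (1972), 167--178.

\bibitem{TT} T. Taniguchi and F. Thorne, Levels of distribution for sieve
problems in prehomogeneous vector spaces, arXiv:1707.01850.

\bibitem{Wal} E. Wallace, Principally polarized abelian surfaces with surjective
Galois representations on $l$-torsion, \emph{J. London Math. Soc.} (2) 90 (2014),
451--471.

\bibitem{Zyw1} D. Zywina, Elliptic curves with maximal Galois action on their
torsion points, \emph{Bull. London Math. Soc.} 42 (2010), 811--826.

\bibitem{Zyw2} D. Zywina, An effective open image theorem for abelian varieties,
arXiv:1910.14171.

\bibitem{Zyw3} D. Zywina, Families of abelian varieties and large Galois images,
arXiv:1910.14174.

\end{thebibliography}
\end{document}
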